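# A short proof of the Lanier–Vlamis theorem on the virtual Rokhlin property

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lanier and Vlamis proved that the homeomorphism group of a 2-manifold has the virtual Rokhlin property exactly when the manifold is spacious. We give a short proof from classical surface topology. It uses no pseudo-Anosov maps, no curve graphs, no results on normal subgroups of homeomorphism groups, and no earlier case of the theorem.

## 1. Introduction

A topological group has the *Rokhlin property* if it has a dense conjugacy class. It has the *virtual Rokhlin property* if some open finite-index subgroup has the Rokhlin property.

Let $M$ be a connected 2-manifold without boundary, orientable or not. Give $H=\operatorname{Homeo}(M)$ the compact-open topology. Let $E$ be the space of ends and $\overline M=M\cup E$ the end compactification.

An end is *maximal* if its orbit closure is a minimal closed $H$-invariant subset of $E$. This is maximality for the Mann–Rafi preorder [MR], in which $e\preceq e'$ means $e'\in\overline{He}$. Write $\mathcal M$ for the set of maximal ends.

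The surface $M$ is *weakly self-similar* if every proper compact subset can be moved off itself by a homeomorphism. In that case, let $\Gamma\trianglelefteq H$ be the group of homeomorphisms that are the identity near $\mathcal M$. (In [LV], $\Gamma$ is defined using "maximally stable" ends, which are noted there to be the maximal ends. The appendix verifies this.) The surface is *spacious* if it is weakly self-similar and, for every simple closed curve $c$, the set $H\cdot c$ consists of finitely many $\Gamma$-orbits.

**Theorem 1** (Lanier–Vlamis [LV, Theorem 1.4]). *The group $H$ has the virtual Rokhlin property if and only if $M$ is spacious. If $M$ is spacious and is not the sphere, then $\overline\Gamma$ is an open finite-index subgroup with the Rokhlin property. For the sphere, $\operatorname{Homeo}^+(S^2)$ is such a subgroup.*

The last sentence is a small correction to the statement in [LV]. The group $\Gamma(S^2)=\operatorname{Homeo}(S^2)$ has an open subgroup of index two, so it has no dense conjugacy class.

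**Previous work.** Glasner and Weiss [GW] treated the sphere. The Rokhlin property for mapping class groups of orientable surfaces was classified in [LV0] and, independently, in [H+]. Estrada extended this to non-orientable surfaces (see [LV]), and Vlamis [V] extended it to homeomorphism groups.

The only proof of Theorem 1 that I know is the one in [LV]. It divides surfaces into four classes using [MR], and it relies on the results just listed. It also uses:

- Vlamis's theorem on finite-index subgroups for perfectly self-similar surfaces;
- theorems of Fisher and McDuff on normal subgroups of $\operatorname{Homeo}_0(M)$;
- pseudo-Anosov maps, Alexander systems, and the Masur–Minsky estimates for curve graphs and subsurface projections.

**What is new.** The proof below needs none of these. It rests on two observations.

1. If $M$ is weakly self-similar with one or two maximal ends, then $\overline\Gamma$ is *always* open, whether or not $M$ is spacious. The reason is that connected sum is commutative. For these surfaces the theorem then follows formally (§4).
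2. A single fixed-point obstruction in the universal cover excludes all remaining surfaces except the sphere, whether of finite or infinite type, orientable or not (§5).

Section 7, which is not needed for Theorem 1, recovers the version for mapping class groups.

**Borrowed ideas.** Multiplying maps with disjoint supports to obtain a dense conjugacy class follows [GW, LV0, LV]. Lemma 4 is related to the rearrangement of tubes in [LV, Lemma 4.8]. Attracting discs and point pushing appear in [LV, Lemmas 3.6 and 3.7]. Comparing fixed points of different lifts comes from Nielsen theory; see [Mi] for related obstructions on compact surfaces. Lemma 2 imitates the source–sink argument for convergence groups and recovers the part of [MR] that we need.

## 2. Classical facts

A *piece* is a connected subsurface $X$, closed in $M$, whose boundary consists of finitely many simple closed curves, each separating $M$. Let $\widehat X$ be $X$ with its boundary curves capped by discs. We say that a piece contains an end if its closure in $\overline M$ does.

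A *half* is a piece with one boundary curve. A *core* is a compact piece none of whose complementary components has compact closure. Cores are $\pi_1$-injective and exhaust $M$, so every end has a neighbourhood basis of halves.

Let $p\colon\widetilde M\to M$ be the universal cover, with deck group $\pi$ and a Riemannian metric lifted from $M$. We use the following standard facts.

**(F1) Local deformation** [EK, Theorem 5.1]. Let $K\subset M$ be compact and $\varepsilon>0$. Every $f\in H$ close enough to the identity agrees on $K$ with the end $k$ of a small compactly supported isotopy starting at the identity. Lifting the isotopy gives a lift $\tilde k$ that commutes with $\pi$ and moves every point less than $\varepsilon$. In particular, the stabiliser of a clopen set of ends is open.

**(F2) The disc theorem.** Connected sum is a well-defined, commutative and associative operation on homeomorphism types of surfaces. Suppose that $X,X'$ are pieces with $\widehat X\cong\widehat{X'}$. A homeomorphism $\partial X\to\partial X'$ extends to $X\to X'$ if the pieces are non-orientable, or if they are oriented and it respects the boundary orientations. (Recall that every orientable surface admits an orientation-reversing homeomorphism, as the models in [Ri] show.)

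**(F3) Absorption.** If a surface $Y$ contains infinitely many disjoint pieces that are homeomorphic to $X$ and converge to an end, then $Y\#\widehat X\cong Y$.

Indeed, a surface is determined by its genus, its orientability class, and its end space with the non-planar and non-orientable ends marked [Ri]. One more copy of $X$ changes neither of the first two invariants, and shifting the copies identifies the marked end spaces.

**(F4) Homotopy and isotopy** [Ep]. Let $L$ be a core, and let $a$ be a finite union of disjoint, two-sided, homotopically nontrivial simple closed curves. If each component of $a$ is freely homotopic into $M\setminus L$, then an ambient isotopy carries $a$ into $M\setminus L$. (Remove the bigons between $a$ and $\partial L$. The components left in $L$ are boundary-parallel and can be pushed out.)

Finally, $H$ is Polish. By Baire's theorem, a closed subgroup $G\le H$ has the Rokhlin property if and only if

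$$\text{any two nonempty open subsets of }G\text{ meet a common conjugacy class of }G.\tag{$*$}$$

## 3. Moving compact sets

In this section and the next, $M$ is noncompact and weakly self-similar.

**Lemma 2.** *The set $\mathcal M$ is nonempty and closed.*

*(a) Any compact subset of $\overline M\setminus\mathcal M$ can be moved by $H$ into any neighbourhood of any maximal end.*

*(b) If $|\mathcal M|\ge3$, the same holds for every compact subset of $\overline M$ that misses at least one maximal end, and $\mathcal M$ has no isolated points.*

*Proof.* Let $D$ be the set of pairs $(\alpha,\beta)\in E\times E$ with the following property: for all neighbourhoods $A$ of $\alpha$ and $B$ of $\beta$ in $\overline M$, some $g\in H$ maps $\overline M\setminus B$ into $A$. The set $D$ is closed, symmetric (use $g^{-1}$), and invariant under $H\times H$.

To see that $D$ is nonempty, exhaust $M$ by cores $K_n$ and choose $g_n$ moving $K_n$ off itself. Let $A_n$ and $B_n$ be the components of $\overline M\setminus K_n$ containing $g_n(K_n)$ and $g_n^{-1}(K_n)$, respectively. The connected set $g_n(\overline M\setminus B_n)$ contains $g_n(K_n)$ and misses $K_n$, so it lies in $A_n$. Along a subsequence, $A_n$ and $B_n$ converge to ends, and these form a pair in $D$.

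Every orbit closure in $E$ contains a minimal set. Hence $D$ contains a pair $(\alpha,\beta)$ of maximal ends. Every end other than $\beta$ has $\alpha$ in its orbit closure, and vice versa. Therefore $\mathcal M=\overline{H\alpha}\cup\overline{H\beta}$, and every maximal end is paired in $D$ with a maximal end. This proves the first assertion and (a).

If $|\mathcal M|\ge3$, some maximal end has both $\alpha$ and $\beta$ in its orbit closure. Then $\mathcal M$ is a single minimal set, so $\mathcal M\times\mathcal M\subset D$. In particular, two maximal ends can be moved into any neighbourhood of any maximal end. This proves (b). ∎

**Corollary 3.** *If $|\mathcal M|\ge3$, then $M$ is not spacious and $M\#M\cong M$.*

*Proof.* Cut $M$ along a curve $c$ into halves $X$ and $Y$, each containing a maximal end. Choose disjoint open sets $W_1,W_2,\dots\subset\overline M$ that meet $\mathcal M$ and converge to an end. By Lemma 2(b), each $W_i$ contains an image of $X$ and an image of $Y$.

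The corresponding images of $c$ partition $\mathcal M$ in infinitely many ways. Since $\Gamma$ fixes $\mathcal M$ pointwise, $M$ is not spacious. Applying (F3) twice gives $M\#M\cong M\#\widehat X\#\widehat Y\cong M$. ∎

## 4. At most two maximal ends

**Lemma 4.** *If $h\in H$ is supported in a half $C$ that contains at most one maximal end, then $h\in\overline\Gamma$.*

*Proof.* If $C$ contains no maximal end, then $h\in\Gamma$. Otherwise let $\mu$ be the maximal end in $C$; it is fixed by $h$. Given a compact set $K\subset M$, we construct an element of $\Gamma$ that agrees with $h$ on $K$.

Choose halves containing $\mu$ as follows.

- Take $P\subset\operatorname{int}C$ disjoint from $K$, and put $P'=h(P)$.
- Take $R\subset\operatorname{int}P\cap\operatorname{int}P'$.
- By Lemma 2(a), $\operatorname{int}R$ contains an image of the piece $C\setminus\operatorname{int}P$. It also contains a Möbius band if $M$ is non-orientable. Take $S\subset\operatorname{int}R$ disjoint from both.

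For nested halves $A\supset B$, let $[A,B]$ be the piece between their boundaries, capped by discs. The choice of $S$ gives $[R,S]\cong[C,P]\#Z$ for some surface $Z$. The map $h$ gives $[C,P]\cong[C,P']$. Hence

$$[P,S]\cong[P,R]\#[C,P]\#Z\cong[C,R]\#Z\cong[P',R]\#[C,P']\#Z\cong[P',S].$$

If $M$ is orientable, then $h$ preserves orientation. If it is not, then $[P,S]$ and $[P',S]$ are non-orientable. In both cases, (F2) gives a homeomorphism $P\setminus\operatorname{int}S\to P'\setminus\operatorname{int}S$ equal to $h$ on $\partial P$ and to the identity on $\partial S$. Extend it by $h$ outside $P$ and by the identity on $S$. The result lies in $\Gamma$ and agrees with $h$ on $K$. ∎

**Proposition 5.** *Suppose that $|\mathcal M|\le2$. Then $\overline\Gamma$ is open, and the following are equivalent:*

1. *$M$ is spacious;*
2. *$\overline\Gamma$ has finite index in $H$;*
3. *$H$ has the virtual Rokhlin property.*

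*When these hold, $\overline\Gamma$ has the Rokhlin property.*

*Proof.* Choose a separating curve $c$ with at most one maximal end on each side. A homeomorphism that fixes $c$ pointwise and preserves its sides is a product of two maps as in Lemma 4, so it lies in $\overline\Gamma$. Compactly supported maps also lie in $\overline\Gamma$.

Applying (F1) to an annulus around $c$ now shows that $\overline\Gamma$ is open. Moreover, an element of $\operatorname{Stab}(c)$ that preserves the sides and the orientation of $c$ agrees on $c$ with a map supported in that annulus. So $\overline\Gamma\cap\operatorname{Stab}(c)$ has index at most four in $\operatorname{Stab}(c)$.

*(1)⇒(2).* The group $H$ is a finite union of sets $\Gamma g\operatorname{Stab}(c)$, and each has finite image in $H/\overline\Gamma$.

*(2)⇒(1).* Let $a$ be a simple closed curve and $g\in\overline\Gamma$. Choose $u\in\Gamma$ with $u^{-1}g$ near the identity. By (F1), $g(a)=uk(a)$ for some compactly supported $k$. Thus $\Gamma$ and $\overline\Gamma$ have the same orbits on curves, and (1) follows.

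*(3)⇒(2).* Let $G$ be an open finite-index subgroup with a dense conjugacy class. The subgroup $G\cap\overline\Gamma$ is open and normal in $G$, so it contains that class. It is also closed, so it equals $G$.

*(2)⇒(3).* We verify $(*)$ for $\overline\Gamma$. Let $U_1,U_2\subset\overline\Gamma$ be nonempty and open, and pick $u_i\in U_i\cap\Gamma$. Choose a compact set $Q\subset\overline M\setminus\mathcal M$ containing both supports. Take it so large that every element of $\overline\Gamma$ agreeing with $u_i$ on $Q$ lies in $U_i$.

Let $h_1,\dots,h_r$ represent the cosets of $\overline\Gamma$. By Lemma 2(a), some $g\in H$ moves $\bigcup_jh_j(Q)$ off $Q$. One of the maps $\tau=gh_j$ lies in $\overline\Gamma$, and it satisfies $\tau(Q)\cap Q=\varnothing$. The map $w=u_1\cdot\tau u_2\tau^{-1}$ agrees with $u_1$ on $Q$, and $\tau^{-1}w\tau$ agrees with $u_2$ on $Q$. So the conjugacy class of $w$ meets both $U_1$ and $U_2$. ∎

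## 5. The obstruction

Now let $M$ be arbitrary.

**Definition.** A map $f\in H$ *twists along* $\gamma\in\pi$ if it has a lift $F$ commuting with $\gamma$ such that both $F$ and $\gamma F$ have fixed points.

This depends only on the conjugacy class of $\gamma$, so we may regard $\gamma$ as a free homotopy class of loops. If $f$ twists along $\gamma$, then $\sigma f\sigma^{-1}$ twists along $\sigma(\gamma)$ for every $\sigma\in H$, and $f^n$ twists along $\gamma^n$.

**Lemma 6.** *Given $\gamma_1,\dots,\gamma_m\in\pi$, there is a map $f_0$ isotopic to the identity such that every $f$ near $f_0$ twists along all the $\gamma_j$.*

*Proof.* Put $\gamma_0=1$, and choose $x_0,\dots,x_m\in\widetilde M$ with distinct projections. Push each $p(x_j)$ in turn around a loop that avoids the other points and lifts to a path from $x_j$ to $\gamma_j^{-1}x_j$. Precede these pushes by a strong radial contraction near each $p(x_j)$. The resulting map $f_0$ has a lift $F_0$ commuting with $\pi$ such that

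$$\gamma_jF_0(D_j)\subset\operatorname{int}D_j$$

for small closed discs $D_j$ around $x_j$.

By (F1), any $f$ near $f_0$ has a lift $F$ that agrees with $F_0\tilde k$, with $\tilde k$ small, on a compact connected set containing all the $D_j$ and $\gamma_jD_j$. The lifts $F\gamma_j$ and $\gamma_jF$ agree on $D_j$, hence everywhere. Also $\gamma_jF(D_j)\subset D_j$, so $\gamma_jF$ has a fixed point by Brouwer's theorem. This includes $\gamma_0F=F$. ∎

**Lemma 7.** *For each core $L$ there is an open neighbourhood $V_L$ of the identity with the following property. If $f\in V_L$ twists along $\gamma\ne1$, then $\gamma$ is freely homotopic into $M\setminus L$.*

*Proof.* Call the components of $p^{-1}(L)$ *inner regions*, and those of $p^{-1}(M\setminus L)$ *outer regions*. Since $\widetilde M$ is simply connected, the regions are the vertices of a tree whose edges are the components of $p^{-1}(\partial L)$. We must show that $\gamma$ fixes an outer vertex.

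Since $L$ is compact, there is an $\varepsilon>0$ such that distinct outer regions are at least $\varepsilon$ apart, and nontrivial deck transformations move every point of $p^{-1}(L)$ by at least $\varepsilon$. Let $V_L$ be given by (F1) for $L$ and $\varepsilon$.

Let $F$ witness that $f\in V_L$ twists along $\gamma$, and let $k$ be as in (F1). Put $A=\tilde k^{-1}F$ and $B=\gamma A$. These are commuting lifts of $k^{-1}f$, which is the identity on $L$. So they act on the tree, and each agrees on any given inner region with a deck transformation.

Each of $A$ and $B$ moves some point less than $\varepsilon$. So each either preserves an outer region or is the identity on an inner region. If $L=M$, this gives $A=B=\mathrm{id}$, contrary to $\gamma\neq1$. Otherwise every inner region has an outer neighbour, so *each of $A$ and $B$ fixes an outer vertex*.

They also have a common fixed vertex $v$. Indeed, $B$ preserves the subtree $\operatorname{Fix}(A)$, and so fixes the vertex of that subtree nearest to a vertex fixed by $B$. If $v$ is outer we are done, since $\gamma=BA^{-1}$.

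Suppose that $v$ is inner. A deck transformation fixing $v$ and two edges at $v$ fixes all the edges at $v$. For if $\chi(L)\ge0$ there are at most two such edges. If $\chi(L)<0$, give $L$ a hyperbolic metric with geodesic boundary; then a nontrivial deck transformation preserves only one geodesic.

Since $A$ and $B$ each fix an outer vertex, they fix edges $e$ and $e'$ at $v$, respectively. If $Ae'=e'$, both fix $e'$. Otherwise $B$ fixes the two edges $e'$ and $Ae'$, and hence it fixes $e$. In either case $\gamma$ fixes an edge, and so it fixes the outer endpoint of that edge. ∎

**Proposition 8.** *If $H$ has the virtual Rokhlin property and $M\not\cong S^2$, then $M$ is noncompact and weakly self-similar, and $|\mathcal M|\le2$.*

*Proof.* Let $G$ be an open finite-index subgroup with the Rokhlin property. Being open and closed, it contains every map isotopic to the identity.

*Step 1: weak self-similarity.* Lemmas 6 and 7, together with $(*)$, give the following.

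> For any nontrivial loops $\gamma_1,\dots,\gamma_m$ and any core $L$, there is a $\sigma\in G$ such that each $\sigma(\gamma_j)$ is freely homotopic into $M\setminus L$.

If $M$ has finite type, take $L$ to be the complement of disc neighbourhoods of the punctures. Then every nontrivial loop is peripheral. So $M$ has no nonseparating simple closed curve. It also has at most two punctures, since otherwise a figure eight around two of them would not be peripheral. Thus $M$ is the plane or the open annulus, and both are weakly self-similar.

If $M$ has infinite type, let $K$ be any core other than a disc. Choose a core $L\supset K$ whose homology has image in $H_1(M;\mathbb Z/2)$ of dimension greater than $\dim H_1(K;\mathbb Z/2)$. Apply the displayed statement to the components of $\partial K$, and then apply (F4). This gives $g\in H$ with $g(\partial K)\cap L=\varnothing$. The connected set $L$ cannot lie in $g(K)$, by the choice of dimensions, so it misses $g(K)$. Hence $g(K)\cap K=\varnothing$.

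*Step 2: at most two maximal ends.* Suppose that $|\mathcal M|\ge3$, and fix an odd integer $n>[H:G]$. By Corollary 3, $M$ is a connected sum of $n$ copies of itself. Arrange the copies symmetrically around the equator of a sphere. This gives a core $L$, an $n$-holed sphere, and a rotation of order $n$ that cyclically permutes the $n$ halves outside $L$.

By the pigeonhole principle, some nontrivial power $t$ of this rotation lies in $G$. It satisfies $t^n=1$ and preserves none of the $n$ halves. Let $V\subset G$ be the set of maps $f$ such that $f^n\in V_L$ and $f$ permutes the end sets of these halves as $t$ does. This is an open set containing $t$.

Let $a$ be a component of $\partial L$. By Lemma 6 and (F1), there is a nonempty open subset of $G$ whose elements twist along $a$ and preserve the set of ends on each side of $a$. By $(*)$, some $f\in V$ has these two properties for a curve $b=\sigma(a)$.

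Now $f^n$ twists along $b^n$. By Lemma 7, $b^n$ is homotopic into one of the $n$ halves, say $P$. Since $n$ is odd, $b$ has zero mod 2 intersection with every proper line in $M\setminus P$. So all the ends outside $P$ lie on the same side of $b$. The ends on the other side of $b$ therefore form a nonempty $f$-invariant set of ends of $P$. But $f$ carries the ends of $P$ into a different half, a contradiction. ∎

## 6. Proof of Theorem 1

Suppose first that $M\not\cong S^2$. If $M$ is spacious, it is noncompact, because in any other closed surface the complement of an open disc is non-planar and cannot be moved into that disc. Corollary 3 then gives $|\mathcal M|\le2$. If instead $H$ has the virtual Rokhlin property, Proposition 8 shows that $M$ is noncompact and weakly self-similar with $|\mathcal M|\le2$. So under either hypothesis Proposition 5 applies, and it gives all the assertions.

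The sphere is spacious, since every proper compact subset lies in a disc and $\Gamma=H$. For completeness we verify $(*)$ for $\operatorname{Homeo}^+(S^2)$, a result of [GW].

Let $U_1,U_2$ be nonempty open subsets of this group and pick $f_i\in U_i$. By the Lefschetz theorem, $f_i$ has a fixed point. Choose a disc $D_i$ around it so small that $f_ik\in U_i$ for every $k$ supported in $D_i$. By the disc theorem, one such map $u_i=f_ik$ is the identity on a smaller disc $B_i\subset D_i$.

Choose an orientation-preserving $\tau$ mapping $S^2\setminus B_2$ into $B_1$. Then $u_1\cdot\tau u_2\tau^{-1}$ lies in $U_1$. Its two factors commute, so it is conjugate to $u_2\cdot\tau^{-1}u_1\tau$, which lies in $U_2$. ∎

## 7. Complement: mapping class groups

The same argument gives [LV, Theorem 1.5]: *if $\operatorname{MCG}(M)$ is infinite, then it has the virtual Rokhlin property if and only if $M$ is spacious.*

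If $M$ is spacious, take the image of $\overline\Gamma$. Conversely, let $G\le H$ be the preimage of an open finite-index subgroup with the Rokhlin property. Then $(*)$ holds in $G$ up to isotopy. An infinite discrete group does not have the virtual Rokhlin property, so $M$ has infinite type and $\pi$ is free. The proof of (3)⇒(2) in Proposition 5 still works, since an open subgroup is a union of isotopy classes.

It remains to reprove Proposition 8. In the definition of twisting, replace "have fixed points" by "each centralise a noncyclic subgroup of $\pi$". The new notion is invariant under isotopy.

*Lemma 7 still holds.* We need only check that a lift $A$ as in its proof fixes an outer vertex if it centralises a noncyclic subgroup $Z\le\pi$. If $A$ fixes no vertex, then $Z$ preserves the axis of $A$ in the tree. Edge stabilisers are cyclic, so $Z$ is solvable. If $A$ fixes an inner vertex but no outer one, then it fixes no other vertex. It acts on that region as a nontrivial deck transformation, which must commute with $Z$. Both conclusions are impossible in a free group.

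*Lemma 6 is replaced by Dehn twists*, as in [H+]. Let $K$ be a core with $\chi(K)<0$, and let $T$ be the product of Dehn twists about its boundary curves. Choose $r\ge1$ with $T^r\in G$. Let $a$ be a boundary curve that does not bound a punctured disc. The two regions adjacent to a lift of $a$ have noncyclic stabilisers, both containing $a$. These stabilisers are centralised by two lifts of $T^r$ that differ by $a^{\pm r}$. As in Lemma 6, commuting with finitely many deck transformations is an open condition. So every $f$ near $T^r$ twists along $a^r$ for all such $a$.

The proof of Proposition 8 now applies, in view of two remarks. First, a curve bounding a punctured disc is homotopic off every core. Second, when $\chi(L)<0$, a nontrivial loop $a$ is homotopic off $L$ as soon as a nonzero power of it is. Indeed, $a$ then fixes a vertex of the tree. If that vertex is inner, the power fixes a unique edge at it, and so $a$ fixes that edge too. ∎

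## Appendix: maximal and maximally stable ends

In [LV], a surface $N$ is *self-similar* if it is weakly self-similar and every separating simple closed curve has a complementary component homeomorphic to $N$ minus a point. For a weakly self-similar $M$, the definition in [LV] starts from a self-similar $N$ with $M\cong N$ or $M\cong N\#N$. An end is *maximally stable* if it has a neighbourhood basis of halves $P$ with $\widehat P\cong N$. We check that these are exactly the maximal ends. We may assume that $M$ is noncompact.

First, an end of $M$ that is locally homeomorphic to a maximal end is itself maximal. To see this, exchange small disjoint homeomorphic neighbourhoods of the two ends in $E$, and realise the exchange by an element of $H$ using [Ri].

Call a half *good* if it contains a maximal end, and exactly one when $|\mathcal M|=2$. If $|\mathcal M|\ne2$, Lemma 2 shows that a good half $P$ contains disjoint copies of the opposite half converging to an end. So $\widehat P\cong M$ by (F3). If $|\mathcal M|=2$, apply the same argument to the piece between two nested good halves. It shows that all good halves containing a given maximal end are homeomorphic.

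We claim that $\widehat P\cong N$ for every good half $P$. If $M\cong N\#N$, a homeomorphism exchanges the two summands, so both are good halves and the claim follows. If $M\cong N$, it suffices to exclude $|\mathcal M|=2$. In that case take a curve separating the two maximal ends, and count the ends locally homeomorphic to a maximal end of $M$. Each complementary component has one fewer than $M$ minus a point, contrary to self-similarity.

Thus maximal ends are maximally stable. Conversely, every neighbourhood of a maximally stable end contains a copy of a good half, and hence a maximal end. Since $\mathcal M$ is closed, the end is maximal. ∎
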